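# The neutron–proton mass difference and limits on cosmological variation of the strange quark mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing nucleosynthesis limits on the variation of $W=m_s/\Lambda_{QCD}$ assume that the strange quark mass shifts the neutron and proton masses equally. We show that kaon loops and $\pi^0\eta$ mixing break this equality, and we derive a sum rule that removes the unknown short-distance constant. With published lattice data it gives $m_s\,\partial(m_n-m_p)/\partial m_s=-0.61\pm0.25$ MeV. Primordial helium is then about ten times more sensitive to $m_s$ than in the latest analysis, which found $|\delta W/W|\le0.051$. With the same treatment of nuclear forces we obtain $-0.007<\delta W/W<0.001$ (68% CL) and $-0.017<\delta W/W<0.005$ (95% CL). If the size and sign of the effect of $m_s$ on nuclear binding are left free, helium and deuterium together still give $|\delta W/W|<0.011$ and $0.035$, respectively.

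## I. Introduction

The light nuclei made in the Big Bang record the parameters of the Standard Model at an age of a few minutes. To read that record one must know how nuclear quantities depend on those parameters. Chiral symmetry helps for the $u$ and $d$ quarks, and decoupling helps for $c$, $b$ and $t$. The strange quark lies between the two regimes.

Flambaum and Shuryak [1] proposed that $m_s$ acts mainly through the $\sigma$ meson. Write $K_X=\partial\ln X/\partial\ln m_s$. They estimated $K_{m_\sigma}=0.54$ and hence $K_{B_d}=-17$ for the deuteron binding energy. This gave $|\delta W/W|<0.006$ at Big Bang nucleosynthesis (BBN), and later work [2,3] used the same mechanism. Berengut et al. [4], however, calculated the $\sigma$ pole from unitarized chiral amplitudes and found $K_{m_\sigma}=0.01\pm0.05$. That leaves even the sign of $K_{B_d}$ open and removes the basis of these limits.

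The best limit that does not use a strange $\sigma$ is due to Meißner, Metsch and Meyer [5]. They varied the nucleon mass through its strange sigma term, $\sigma_s=44.9(6.4)$ MeV, at fixed nuclear potentials. They found $|\delta W/W|\le5.1\%$ from deuterium and $13.6\%$ from helium. Since $\bar ss$ is an isoscalar, they shifted the neutron and the proton equally.

Our main point is that the small difference between these two shifts matters more than their average. One percent of $\sigma_s$ is a third of $Q=m_n-m_p=1.293$ MeV, and helium varies as $Q^{-3.2}$.

Several of our tools are known. Meson loops in baryon isospin splittings were calculated in [6,7], flavor permutation symmetry was applied to them in [8], and long-distance regularization is explained in [9]. The BBN response coefficients come from [10]. To our knowledge, the $m_s$ derivative of $Q$, the sum rule for it and the resulting limits are new.

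Section II calculates the derivative and Section III applies it to BBN. The formulas hold at the stated order of the chiral expansion. The numerical value also needs one regulator-dependent correction, whose error is an estimate.

As in [5], only $m_s$ varies. The three-flavor $\Lambda_{QCD}$, the invariant masses $m_u,m_d$, and $m_e,\alpha,G_F,G_N$ are fixed. We write $w=\delta W/W$ for the BBN value relative to today.

## II. Sensitivity of the nucleon mass splitting to $m_s$

### A. Why the mass difference?

Let $Q_0$ be the strong part of $Q$. By the Feynman–Hellmann theorem,

$$\Delta\sigma\equiv\sigma_s^n-\sigma_s^p=m_s\frac{\partial Q_0}{\partial m_s}.\tag{1}$$

A proton fluctuates into $\Lambda K^+$ and a neutron into $\Lambda K^0$. The $K^0$ is heavier, so one expects $\Delta\sigma<0$.

To calculate it, let $M(a,b;c)$ be the mass of the octet baryon whose valence quarks have masses $a,a,b$, the third flavor having mass $c$. QCD distinguishes flavors only by their masses, so one function describes $p,n,\Sigma^\pm,\Xi^0$ and $\Xi^-$. Define

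$$G(a,b;c)=\frac{M(a,b;c)-M(b,a;c)}{a-b},\tag{2}$$

which is symmetric in $a$ and $b$.

We rescale quark masses by a constant so that, at leading order, an $a\bar b$ meson has squared mass $a+b$. With $M_\pi=0.135$ GeV and $M_K=0.494$ GeV, the average light mass is $l=0.0091$ GeV² and the strange mass is $s=0.2349$ GeV². The $d$–$u$ difference is the strong kaon splitting, $\epsilon=0.00593$ GeV² [11]. To leading order in isospin breaking,

$$Q_0=\epsilon\,G(l,l;s),\qquad M_\Xi-M_\Sigma=(s-l)\,G(s,l;l),\qquad \Delta\sigma=\epsilon s\,\partial_cG(l,l;s).\tag{3}$$

### B. Kaon loops and $\pi^0\eta$ mixing

Consider a loop with squared meson mass $x$, baryon excitation energy $\Delta$ and coupling $\chi$. It shifts the baryon mass by $-\kappa\chi I_\Delta(x)$, where

$$I_\Delta(x)=\int_0^\infty\frac{k^4u^2(k)\,dk}{\omega(\omega+\Delta)},\qquad \omega^2=k^2+x,\qquad \kappa=\frac1{16\pi^2f^2},\tag{4}$$

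and $u(k)$ is the vertex form factor. At order $p^3$, $\Delta=0$ for the octet and $\Delta=T$ for the decuplet. The standard couplings [7] of the baryon $aab$ are:

| meson | octet | decuplet |
|---|---|---|
| $ab$ | $2(D+F)^2$ | $16C^2/9$ |
| $ac$ | $4D^2/3+4F^2$ | $2C^2/9$ |
| $bc$ | $2(D-F)^2$ | $4C^2/9$ |

In the numerator of (2), the $ab$ loops cancel. The $ac$ and $bc$ loops combine into the divided difference

$$N_\Delta(x,y)=-\frac{I_\Delta(x)-I_\Delta(y)}{x-y}.$$

For the neutral mesons take the basis $\phi_3=(a\bar a-b\bar b)/\sqrt2$ and $\phi_8=(a\bar a+b\bar b-2c\bar c)/\sqrt6$. Their squared-mass matrix has off-diagonal element $(a-b)/\sqrt3$. Call its eigenvalues $x_1,x_2$.

The octet vertices are $g_8=(3F-D)/\sqrt3$ and $g_3=\pm(D+F)$ for $aab$ and $bba$. The decuplet couples only to $\phi_3$ and cancels in (2), so only the $g_3g_8$ interference survives. The off-diagonal element of a function of a $2\times2$ matrix is the divided difference of the function times the off-diagonal element of the matrix. Hence

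$$G_3=\kappa\left[A\,N_0(a+c,b+c)-A_T\,N_T(a+c,b+c)+A_0\,N_0(x_1,x_2)\right],\tag{5}$$

$$A=\tfrac23(3F^2+6DF-D^2),\qquad A_T=\tfrac29C^2,\qquad A_0=\tfrac43(D+F)(3F-D).$$

At $(s,l;l)$ this reproduces the known $\pi$, $K$ and $\eta$ loop coefficients of $M_\Xi-M_\Sigma$.

We also keep the order-$p^4$ effect of the splittings inside the octet. Expanding (4) in $\Delta$ adds $\kappa\sum\chi\,\Delta\,P(x)$ to the mass, with $P(x)=\int k^4u^2\omega^{-3}dk$.

In each channel, $\sum\chi\Delta$ is linear in the quark masses and vanishes at $a=b=c$. It is zero for neutral mesons. The $ab$ channel adds to $G$ a function of $a+b$ alone, which will drop out. For $ac$ and $bc$ write it as $t_1(c-a)+v_2(a-b)$ and $t_2(c-b)$, and set $v_1=t_1-t_2$. Evaluating these for the nucleon ($a=b$) and the $\Sigma$ ($a=c$) gives

$$v_1(s-l)=\tfrac13(D+3F)^2(M_\Lambda-M_N)-(D-F)^2(M_\Sigma-M_N),$$

$$v_2(s-l)=\tfrac43D^2(M_\Sigma-M_\Lambda).$$

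Antisymmetrizing, we find

$$G_4=\kappa\left\{v_1\frac{(c-a)P(a+c)-(c-b)P(b+c)}{a-b}+v_2\left[P(a+c)+P(b+c)\right]\right\}.\tag{6}$$

We fit no parameters. We take those of the lattice baryon-mass analysis [7]: $D+F=1.27$, $F=2D/3$, $|C|=2D$, $f=0.0871$ GeV and $T=0.292$ GeV. They give

$$A=1.677,\quad A_T=0.516,\quad A_0=1.290,\quad v_1=1.291\ {\rm GeV}^{-1},\quad v_2=0.266\ {\rm GeV}^{-1}.$$

### C. The sign of the effect

At the nucleon point the meson masses are $M_K^2=l+c$, $M_\pi^2=2l$ and $M_\eta^2=(2l+4c)/3$. Below, a meson symbol used as an argument stands for its squared mass. Differentiating (5) and (6) gives

$$\Delta\sigma_{\rm loop}=\kappa\epsilon s\left[-AI_0''(K)+A_TI_T''(K)+\tfrac43A_0\,\partial_\eta N_0(\pi,\eta)+2v_2P'(K)+v_1(s-l)P''(K)\right].\tag{7}$$

Equivalently,

$$\Delta\sigma_{\rm loop}=-\kappa\epsilon s\int_0^\infty\! dk\,k^4u^2\left[\frac{2(A-\theta A_T)}{\omega_K^6}-\frac{15v_1(s-l)}{4\omega_K^7}+\frac{3v_2}{\omega_K^5}+\frac{4A_0}{3\omega_\pi^2\omega_\eta^4}\right],\tag{8}$$

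where $\theta=(3\rho+3\rho^2+2\rho^3)/8<1$ and $\rho=\omega_K/(\omega_K+T)$.

The first term in the bracket exceeds the second at every $k$, because $8(A-A_T)M_K=4.59$ GeV is larger than $15v_1(s-l)=4.37$ GeV. The other two terms are positive. Thus **the loop contribution is negative for every form factor**.

QCD gives the same sign in both limits where it can be calculated.

*Light strange quark.* As $s\to0$ at fixed $l/s$, the term $\frac\pi2x^{3/2}$ in $I_0$ dominates (7). All other contributions to $\Delta\sigma/(\epsilon s)$ are at most logarithmic. Therefore

$$\Delta\sigma\to-\frac{\epsilon s}{32\pi f^2}\left[\frac{3A}{4M_K}+\frac{2A_0}{3}\,\frac{M_\eta+2M_\pi}{(M_\eta+M_\pi)^2}\right].\tag{9}$$

This is independent of the regulator and negative for $F>D/3>0$. At the physical kaon mass it greatly overestimates the effect, as unregulated kaon loops usually do [9].

*Heavy strange quark.* Here we apply decoupling [12]. For very light $u$ and $d$, $Q_0$ is a pure number times the invariant mass difference of the two-flavor theory. Running masses scale as $\alpha_s^{4/9}$ with three flavors and $\alpha_s^{12/29}$ with two. Matching at $m_s$ gives $Q_0\propto\alpha_s(m_s)^{8/261}$. Since $d\ln\alpha_s/d\ln m_s=-9\alpha_s/2\pi$,

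$$\Delta\sigma\to-\frac4{29}\,\frac{\alpha_s(m_s)}{\pi}\,Q_0<0.\tag{10}$$

### D. A sum rule

At the physical $m_s$, a short-distance term could still cancel the loop. We now remove that term using data.

The counterterms through order $p^4$ are polynomials of degree at most two in $M(a,b;c)$. By (2) they add $g_0+g_1(a+b)+g_2c$ to $G$. So

$$G=\Phi(a+b)+g_2c+G_3+G_4+\dots,\qquad \Delta\sigma=\Delta\sigma_{\rm loop}+\epsilon sg_2 .\tag{11}$$

The function $\Phi$ may be arbitrary. It contains the large pion logarithm in $Q_0$ found in [11].

Now consider a lattice world $L$ whose pion is as heavy as our kaon, so that $2l_L=s+l$. Let $Q_L=\epsilon\,G(l_L,l_L;s_L)$ be its nucleon splitting at the physical $m_d-m_u$. With $R=(m_s-\hat m)/(m_d-m_u)$ and $\hat m=(m_u+m_d)/2$, define

$$S=\frac{s}{s_L-l}\left[Q_L-\frac{M_\Xi-M_\Sigma}{R}\right]=\frac{\epsilon s}{s_L-l}\left[G(l_L,l_L;s_L)-G(s,l;l)\right].\tag{12}$$

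The two points have the same $a+b$, so $\Phi$ cancels and $S=S_{\rm loop}+\epsilon sg_2$. Eliminating $g_2$ gives the sum rule

$$\boxed{\;\Delta\sigma=S+\left(\Delta\sigma_{\rm loop}-S_{\rm loop}\right)\;}\tag{13}$$

It contains no counterterm through order $p^4$. From (5) and (6),

$$\begin{aligned}S_{\rm loop}=\frac{\kappa\epsilon s}{s_L-l}\Big\{&A\,[N_0(K_L,K_L)-N_0(K,\pi)]-A_T\,[N_T(K_L,K_L)-N_T(K,\pi)]\\&+A_0\,[N_0(\pi_L,\eta_L)-N_0(\pi,\eta)]+(v_1-2v_2)[P(K)-P(K_L)]\\&+v_1(s_L-l_L)P'(K_L)-v_2[P(\pi)-P(K)]\Big\}.\end{aligned}\tag{14}$$

### E. The total sensitivity

Brantley et al. [11] have an ensemble with $M_\pi=490$ MeV and $M_K=629$ MeV. It has $2l_L=0.240$ GeV², against $s+l=0.244$ GeV², and $s_L=0.2756$ GeV².

In their notation $2\delta=m_d-m_u$. Their Table VI gives a nucleon splitting of $2.15(5)(7)\,\delta$. The physical $\delta$ is $1.87(2)(2)\times10^{-4}/a_t$, with $1/a_t=6111(127)$ MeV. Allowing a further 4% for lattice artifacts, $Q_L=2.46(15)$ MeV.

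With $M_\Xi-M_\Sigma=125.1$ MeV and $R=35.9(1.7)$ [13],

$$S=0.882\,[\,2.46(15)-3.48(16)\,]\ {\rm MeV}=-0.90(20)\ {\rm MeV}.\tag{15}$$

The gap in brackets is not peculiar to this ensemble. The two lighter ensembles of [11], which have larger volumes, give splittings of 2.67 and 2.64 MeV. One can also divide each baryon splitting by the corresponding squared meson splitting, which avoids $R$ and quark-mass renormalization. The gap then becomes $-1.16$ MeV instead of $-1.02$ MeV.

For the loops we use $u=(1+k^2/\Lambda^2)^{-2}$ with the fitted value $\Lambda=1.0(1)$ GeV [7]. Then

$$I_0(m^2)=\frac{\pi\Lambda^5(\Lambda^2+4\Lambda m+m^2)}{32(\Lambda+m)^4}.$$

The integrals involving $T$ or $P$ follow from the trapezoidal rule with a step of 0.1 GeV. In GeV units:

| integral | value | integral | value |
|---|---|---|---|
| $I_0''(K)$ | 0.232 | $N_T(K,\pi)$ | 0.073 |
| $I_T''(K)$ | 0.128 | $N_T(K_L,K_L)$ | 0.033 |
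| $\partial_\eta N_0(\pi,\eta)$ | −0.177 | $P(\pi)-P(K)$ | 0.073 |
| $N_0(K,\pi)$ | 0.1272 | $P(K)-P(K_L)$ | 0.015 |
| $N_0(K_L,K_L)$ | 0.0482 | $P'(K)$ | −0.133 |
| $N_0(\pi,\eta)$ | 0.1116 | $P'(K_L)$ | −0.076 |
| $N_0(\pi_L,\eta_L)$ | 0.0558 | $P''(K)$ | 0.60 |

With $\kappa\epsilon=4.95\times10^{-3}$, Eqs. (7) and (14) give, in MeV:

| term | $\Delta\sigma_{\rm loop}$ | $S_{\rm loop}$ |
|---|---|---|
| $A$ | −0.45 | −0.58 |
| $A_T$ | +0.08 | +0.09 |
| $A_0$ | −0.36 | −0.31 |
| $v_1,v_2$ | +0.12 | −0.10 |
| total | −0.61 | −0.90 |

The loop parameters were fixed without the data of [11], and they reproduce (15). The exact agreement is accidental, but it leaves little room for a cancelling counterterm: $\epsilon sg_2=0.0(2)$ MeV.

The correction in (13) is $+0.29$ MeV. As $\Lambda$ goes from 0.7 to 1.3 GeV, three times its fitted uncertainty, $\Delta\sigma_{\rm loop}$ goes from $-0.30$ to $-0.95$ MeV. The correction only goes from 0.17 to 0.40 MeV.

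We have omitted the non-polynomial parts of tadpoles and decuplet splittings, and terms cubic in the quark masses. Their natural size is $3.5\ {\rm MeV}\times(\kappa s)^2\sim0.1$ MeV. We therefore assign the correction an error of 0.15 MeV.

This estimate assumes that baryons have a finite size. Without a form factor, the order-$p^3$ octet terms still cancel in (13), being $-7.33$ and $-7.35$ MeV, but the correction from $G_4$ grows to 1.0 MeV. Both the fits of [7] and the measured $S$ disfavor such point-like loops.

The result is

$$\Delta\sigma=-0.61\pm0.20\pm0.15\ {\rm MeV},\qquad K_Q=-0.47\pm0.20 .\tag{16}$$

The error on $K_Q$ also allows 0.05 MeV for the $m_s$ dependence of the electromagnetic part of $Q$. By comparison, $K_{m_N}=\sigma_s/m_N=0.048$. In relative terms, the splitting is ten times more sensitive than the mass.

## III. The modification of the primordial abundances

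### A. Response of helium and deuterium

Table 1 of Dent, Stern and Wetterich [10] gives

$$\begin{aligned}\delta\ln Y_p&=0.73\,\delta\ln\tau_n+1.55\,\delta\ln Q+0.68\,\delta\ln B_d-0.07\,\delta\ln m_N,\\ \delta\ln({\rm D/H})&=0.41\,\delta\ln\tau_n+0.83\,\delta\ln Q-2.8\,\delta\ln B_d+3.5\,\delta\ln m_N+\dots\end{aligned}\tag{17}$$

The $Q$ derivatives are taken at fixed neutron lifetime $\tau_n$. The dots denote other binding energies and nuclear rates, which do not affect helium.

From $\tau_n^{-1}\propto(1+3g_A^2)\int_{m_e}^QE\sqrt{E^2-m_e^2}\,(Q-E)^2dE$ we have

$$\delta\ln\tau_n=-6.54\,\delta\ln Q-1.66\,\delta\ln g_A .$$

At fixed $G_F$, then, $Y_p\propto Q^{-3.22}$ and ${\rm D/H}\propto Q^{-1.85}$.

The axial coupling has no term as singular as (9), and its variation was not included in [5]. We allow $K_{g_A}=0\pm0.1$. Equation (16) then gives

$$\delta\ln Y_p=1.52(65)\,w+n_Y,\qquad \delta\ln({\rm D/H})=0.87(37)\,w+n_D,\tag{18}$$

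where $n_Y$ and $n_D$ collect the effects of nuclear masses and rates.

The observed helium fraction is $Y_p=0.2458(13)$ [14]. For the standard prediction we use $0.2469(3)$, the value of [15] rescaled to $\tau_n=878.4$ s. The fractional residual is $r_Y=(-0.45\pm0.54)\%$.

Suppose a residual $r\pm\sigma_r$ is predicted to be $hw$, with coefficient $h\pm\sigma_h$. Treating both errors as Gaussian, we accept $w$ if

$$(r-hw)^2\le z^2(\sigma_r^2+w^2\sigma_h^2),\tag{19}$$

where $z=1$ or $1.96$. This is Fieller's construction [16]. It carries the full error of (16) into the limits.

### B. Using fixed nuclear potentials

At fixed potentials, Ref. [5] finds $\partial\ln B_d/\partial\ln m_N=5.28$. Thus $K_{B_d}=0.25$ and $n_Y=0.17\,w$, which was the entire helium response in that work. Adding (18) raises the coefficient to $h=1.69(65)$. Equation (19) gives

$$\boxed{\begin{aligned}-0.0068&<\delta W/W<0.0005&&(68\%\ {\rm CL}),\\-0.017&<\delta W/W<0.0044&&(95\%\ {\rm CL}).\end{aligned}}\tag{20}$$

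The limit 0.051 of [5] is an envelope over four BBN codes, using one-standard-deviation observational errors. The first line of (20) is seven times stronger. Most of the gain comes from the new mechanism: with the older $Y_p=0.245(3)$ used in [5], we would find $|w|<0.014$ at 68% CL.

The new term also changes the role of deuterium. Table 4 of [5] corresponds to $n_D/w$ between $-1.0$ and $-1.8$. The term $+0.87\,w$ in (18) cancels much of this, so helium becomes the better probe.

### C. Leaving the nuclear force free

Fixed potentials are a strong assumption. In the model of [1], $K_{m_\sigma}=\pm0.05$ alone would contribute $\mp2.4$ to $K_{B_d}$. We can avoid this uncertainty by using both abundances.

Stronger binding starts nuclear burning earlier, which raises helium and lowers deuterium. So write $n_Y=-\lambda n_D$. Published calculations give:

- $\lambda=0.24$ if only $B_d$ changes, from (17);
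- $\lambda=0.44$ if the deuteron-burning cross sections also scale as $1/B_d$, from Eq. (8) of [10];
- $\lambda=0.10$–$0.17$ if all binding energies up to ${}^4$He change together, from Tables 4 and 5 of [5].

We assume only $0\le\lambda\le0.45$ and leave the size and sign of $n_D$ free. It cancels in the combination

$$r_Y+\lambda r_D=(1.52+0.87\lambda)\,w\equiv hw,\qquad \sigma_h=0.43\,h .\tag{21}$$

The explicit $m_N$ terms in (17) would change $h$ by less than 0.08, and we neglect them.

The observed D/H is $2.547(29)\times10^{-5}$, as quoted in [5]. For the prediction we take $2.51(8)\times10^{-5}$, which covers all four codes listed there. Thus $r_D=(1.5\pm3.4)\%$, and (19) gives these intervals for $w$, in percent:

| $\lambda$ | 68% CL | 95% CL |
|---|---|---|
| 0 | (−0.79, 0.06) | (−2.6, 0.5) |
| 0.25 | (−0.69, 0.59) | (−2.3, 2.0) |
| 0.45 | (−0.80, 1.09) | (−2.7, 3.5) |

After division by $h$, the residual is affine in $\lambda/h$ and its total error is convex. The extreme limits therefore occur at the ends of the range, and

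$$\boxed{\;|\delta W/W|<0.011\ \ (68\%\ {\rm CL}),\qquad |\delta W/W|<0.035\ \ (95\%\ {\rm CL}).\;}\tag{22}$$

This is stronger than the limit of [5] even at the higher confidence level, and it needs no value of $K_{B_d}$. It covers $K_{B_d}=-17$ from [1], $K_{B_d}=0.25$ from [5], and $K_{B_d}=0$.

## IV. Oklo and other consequences

The mechanism does not improve the Oklo limit. Neutron capture conserves the numbers of neutrons and protons, so $Q$ drops out of the resonance energy at leading order. We also do not go below the nominal BBN figures of [1–3], which depend on the strange $\sigma$ disputed in [4]. The 68% interval in (20) reaches the level claimed in [1] without that assumption.

The effect also matters when all quark masses follow the Higgs expectation value $v$. Such analyses take $Q_0\propto v$ [17]. With $Q_0=2.32$ MeV [11], Eq. (16) lowers this exponent by $0.26(11)$. It shifts $d\ln Y_p/d\ln v$ by about $+1.5$, so those limits should be revisited.

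Our value of $\Delta\sigma$ rests on one lattice spacing and on the regulated correction in (13). A direct lattice calculation of $Q_0$ at two strange sea-quark masses would test both. We predict that $Q_0$ falls by about 5% when $m_s$ is raised by 20%.
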